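\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the limit theorems\\ for the range of tree-indexed random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gall and Lin showed that a random walk on $\Z^d$ indexed by a uniform plane tree with $n$ vertices visits a number of sites of order $n$ if $d\geq5$, $n/\log n$ if $d=4$, and $n^{d/4}$ if $d\leq 3$, and they identified the limits. We give a short proof in which the three cases are read from one generating function. In dimension four the proof uses only second moments, and it applies to every symmetric jump distribution with finite variance that generates the lattice.

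\smallskip
\noindent{\bf AMS Classification Numbers.} 60G50, 60J80
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple derivation of the asymptotic size of the range of a tree-indexed random walk. For simple random walk on $\Z^d$, Dvoretzky and Erd\H{o}s \cite{DE} proved that the range at time $n$ grows linearly if $d\geq3$ and like $\pi n/\log n$ if $d=2$. The probability of not returning to the origin can be computed in that setting from a last passage decomposition, because the past and the future of the walk are independent. This independence is lost when time is replaced by a tree.

Let $\theta$ be a probability measure on $\Z^d$. Given a plane (that is, rooted and ordered) tree, attach independent displacements with law $\theta$ to its edges, and place each vertex at the sum of the displacements met on the way from the root to that vertex. The \emph{range} is the number of sites that receive at least one vertex. We write $\mathcal I$ for the integrated super-Brownian excursion (ISE) in $\R^d$, normalized as in Section~\ref{sec:low}.

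\begin{theorem}\label{main}
Suppose that $\theta$ is symmetric, that its support generates the group $\Z^d$, and that it has a finite covariance matrix $M_\theta$. Let $\cR_n$ be the range of the walk indexed by a uniform plane tree with $n$ vertices. Then, as $n\to\infty$,
\begin{itemize}
\item if $d\geq5$, there is a constant $c_\theta>0$ such that
\[\frac1n\,\cR_n\longrightarrow c_\theta\quad\text{in }L^2;\]
\item if $d=4$,
\[\frac{\log n}{n}\,\cR_n\longrightarrow 8\pi^2(\det M_\theta)^{1/2}\quad\text{in }L^2;\]
\item if $d\leq3$ and $\theta$ has a finite fourth moment,
\[n^{-d/4}\,\cR_n\longrightarrow 2^{d/4}(\det M_\theta)^{1/2}\,\lambda_d(\supp\mathcal I)\quad\text{in distribution.}\]
\end{itemize}
\end{theorem}

This contains Theorem 1 of Le Gall and Lin \cite{LGL}, where $\theta$ has finite support. They proved the cases $d\geq4$ in \cite{LGL} and the case $d\leq3$ in \cite{LGL2}. When $d=4$ their method requires exponential moments, and to our knowledge the statement under a second moment assumption is new.

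Their proof for $d=4$ starts from a last passage decomposition for a walk indexed by an infinite tree, and conditions on the positions along the spine of this tree. This produces a sum of Green functions along a random walk. We keep this starting point. They then show that the sum is concentrated, by means of a strong invariance principle, large deviations for a Bessel process and moment bounds for intersections. A long second moment computation carries the result over to finite trees. Zhu \cite{Zhu} extended the case $d=4$ to Galton--Watson trees with finite variance, using the same concentration estimate, and strong approximation also underlies the work of Bai and Wan \cite{BW} on the capacity of the range. For recent work on related questions, see \cite{BH} on fluctuations, \cite{Aur} on stable offspring distributions, and \cite{LG26,Shi} on the probability of avoiding a point.

We now describe our argument. Section~\ref{sec:snakes} contains two counting lemmas. The first one compares the finite tree with the infinite tree. The second one shows that the walk $X$ obtained by following the contour of the infinite tree satisfies
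\[\sum_{k\geq0}s^k\,E[e^{\ii\xi\cdot X_k}]=\frac{1+r^2}{(1-r\phi(\xi))^2},\qquad s=\frac{2r}{1+r^2},\]
where $\phi$ is the characteristic function of $\theta$. At $r=1$ the right-hand side is of order $|\xi|^{-4}$. This function is integrable at the origin if $d\geq5$, has a logarithmically divergent integral if $d=4$, and is integrable at infinity if $d\leq3$. These are the three cases of the theorem.

Section~\ref{sec:high} treats all dimensions $d\geq4$ together. The main simplification is that a variance bound replaces the concentration estimate. Used directly, this bound only gives the order of magnitude of an upper bound for the probability of no return. It shows however that return is certain, and this information makes the same bound sharp. For $d\geq4$ we need nothing beyond Parseval's identity and the textbook estimates \eqref{basic} below.

Section~\ref{sec:low} treats $d\leq3$. As in \cite{LGL2}, we use the convergence of discrete snakes and basic properties of the Brownian snake. The pointwise study of local times made in \cite{LGL2} is replaced by dominated convergence in Fourier space. Section~\ref{sec:GW} is not needed for Theorem~\ref{main}. It gives a short proof of the linear growth obtained in \cite{LGL} for more general trees and jumps. We do not reprove the extensions to such trees found in \cite{LGL2,Zhu}.

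\medskip
\noindent{\it Notation.} Until Section~\ref{sec:GW}, $\theta$ is as in Theorem~\ref{main}. The letter $C$ denotes constants that depend only on the distributions involved, $\lambda_d$ is Lebesgue measure, $Q=[-\pi,\pi]^d$, and $p_j=\theta^{*j}$. The function $\phi$ is real, and (see \cite[Section 7]{Spi})
\begin{equation}\label{basic}
1-\phi(\xi)\underset{\xi\to0}{\sim}\tfrac12\,\xi\cdot M_\theta\xi,\qquad
1-\phi(\xi)\geq C^{-1}|\xi|^2\ \text{ on }Q,\qquad
\sup_x p_j(x)\leq C(j+1)^{-d/2}.
\end{equation}

\section{Discrete snakes}\label{sec:snakes}

\subsection{Finite and infinite trees}

Let $z$ be a path with steps $\pm1$, indexed by an interval of $\Z$ containing $0$. Identify two times $k\leq l$ when $z_k=z_l=\min_{[k,l]}z$, let $v_k$ be the class of $k$, and join $v_k$ to $v_{k+1}$. This is the usual coding of a tree by its contour. Each edge is crossed at most twice: upwards by a step from some height $h$ to $h+1$, and downwards by the next step from $h+1$ to $h$. Attach independent variables $Y_e$ with law $\theta$ to the edges. The \emph{snake driven by $z$} is the process in $\Z^d$ that vanishes at time $0$, and moves by $Y_e$ when $e$ is crossed upwards and by $-Y_e$ when $e$ is crossed downwards. The law of its increments over a time interval depends only on the steps of $z$ in that interval.

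We use two random paths. If $z$ is a uniform Dyck path of length $2n$, that is, a nonnegative path from $0$ to $0$, we call the snake $X^n$. The tree is then uniform among plane trees with $n+1$ vertices, so that we may take
\[\cR_{n+1}=\#\{X^n_1,\dots,X^n_{2n}\}.\]
If $z$ is a two-sided simple random walk $(\zeta_k)_{k\in\Z}$ with $\zeta_0=0$, we call the snake $X$. This is the head of the free snake of \cite{LGL}, in the two-sided form used in \cite{BH}. Both processes have stationary increments:
\begin{equation}\label{stat}
(X_{t+k}-X_t)_{k\in\Z}\overset{(d)}{=}(X_k)_{k\in\Z},\qquad
(X^n_{t+k}-X^n_t)_{0\leq k\leq m}\overset{(d)}{=}(X^n_k)_{0\leq k\leq m},
\end{equation}
where $0\leq t\leq 2n-m$ in the second identity. The first identity is clear. The second one is the classical re-rooting invariance. Indeed, moving the root to the corner visited at time $t$ is a bijection of the set of plane trees with $n$ edges, which shifts the contour cyclically, and the orientation of the edges does not matter since $\theta$ is symmetric.

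The next lemma is our only link between $X^n$ and $X$. Comparisons of this type appear in \cite[Section 5]{Zhu} and \cite{BW}. The proof is a variant of the cycle lemma.

\begin{lemma}\label{compare}
Let $1\leq m\leq2n$ and $\ell=2n+1-m$. For every nonnegative function $f$,
\[E[f(X^n_1,\dots,X^n_m)]\leq C\,(n/\ell)^{3/2}\,E[f(X_1,\dots,X_m)].\]
\end{lemma}

\begin{proof}
Choose $t$ uniformly among the $\ell$ integers of $[0,2n-m]$, independently of the rest. By \eqref{stat}, it suffices to show that the $m$ steps of the Dyck path following time $t$ form a given word $w\in\{-1,1\}^m$ with probability at most $C(n/\ell)^{3/2}2^{-m}$.

A pair (Dyck path, $t$) for which this happens is the same thing as a pair of words $(u,u')$ such that $uwu'$ is a Dyck word. Consider the word $u'(-1)u$. Its partial sums first reach their minimum at the inserted letter, so it determines $(u,u')$. It has length $\ell$ and its sum is fixed by $w$. Hence there are at most $\binom{\ell}{\lfloor\ell/2\rfloor}\leq 2^\ell\ell^{-1/2}$ such pairs. The total number of pairs is $\frac{\ell}{n+1}\binom{2n}{n}\geq C^{-1}\ell\,4^nn^{-3/2}$, and the bound follows.
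\end{proof}

\subsection{The spine}

For $i\geq0$, let $\tau_i=\inf\{k\geq0:\zeta_k=-i\}$ and $S_i=X_{\tau_i}$. The vertices $v_{\tau_i}$ form the spine of the infinite tree, and $S$ is a random walk with jump distribution $\theta$, independent of $\zeta$. It is measurable with respect to the future $\mathcal F=\sigma(\zeta_k,X_k:k\geq0)$.

From now on, the parameters $r,s\in(0,1)$ are related by
\[s=\frac{2r}{1+r^2},\qquad\text{or equivalently}\qquad 1-s=\frac{(1-r)^2}{1+r^2}.\]

\begin{lemma}\label{past}
For every $x\in\Z^d$,
\[\sum_{k\geq0}s^k\,P(X_{-k}=x\mid\mathcal F)=(1+r^2)\sum_{i,j\geq0}r^{i+j}\,p_j(x-S_i).\]
\end{lemma}

\begin{proof}
The event $B_{k,i,j}=\{\min_{[-k,0]}\zeta=-i,\ \zeta_{-k}=j-i\}$ is independent of $\mathcal F$. On this event, the path from $v_0$ to $v_{-k}$ goes down $i$ edges of the spine and then up $j$ other edges. These $j$ edges are crossed downwards during $[-k,0]$, hence never after time $0$. Therefore
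\[P(X_{-k}=x\mid\mathcal F)=\sum_{i,j\geq0}P(B_{k,i,j})\,p_j(x-S_i).\]
It remains to check the Wiener--Hopf formula $\sum_ks^kP(B_{k,i,j})=(1+r^2)r^{i+j}$. Optional stopping for the martingale $s^kr^{\zeta_k}$ gives $E[s^{\tau_i}]=r^i$. Give weight $s/2$ to each step, and cut a path from $0$ to $j-i$ with minimum $-i$ at its first and last visits to $-i$. The possible first pieces have total weight $r^i$. By time reversal, the last pieces have total weight $r^j$. The total weight $b$ of the middle pieces does not depend on $i$ or $j$. Summing over $i$ and $j$ gives $b(1-r)^{-2}=(1-s)^{-1}$, that is, $b=1+r^2$.
\end{proof}

Taking expectations, and noting that $X_k$ has the law of $-X_{-k}$, we get
\[F(x):=\sum_{k\geq0}s^kP(X_k=x)=\sum_{k\geq0}s^kP(X_{-k}=x)=(1+r^2)\sum_{i,j\geq0}r^{i+j}p_{i+j}(x).\]
Since $1-r\phi\geq(1-\phi)/2$, the Fourier transform of $F$ satisfies, uniformly in $r$,
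\begin{equation}\label{Fhat}
\wh F(\xi)=\frac{1+r^2}{(1-r\phi(\xi))^2}\leq C\,|\xi|^{-4},\qquad\xi\in Q.
\end{equation}

\section{The critical dimension and above}\label{sec:high}

In this section $d\geq4$. We set $H=\inf\{k\geq1:X_k=0\}$ and $\kappa=4\pi^2(\det M_\theta)^{1/2}$.

\subsection{Limit theorems}

\begin{proposition}\label{return}
If $d\geq5$, then $P(H=\infty)>0$. If $d=4$, then $P(H>n)\sim\kappa/\log n$ as $n\to\infty$.
\end{proposition}

We prove this in subsection~\ref{sec:estimate}, and first draw the consequences. Let $R_n=\#\{X_1,\dots,X_n\}$. Counting each site at its last visit and using \eqref{stat}, we find
\begin{equation}\label{mean}
e_n:=E[R_n]=\sum_{k=0}^{n-1}P(H>k)\sim
\begin{cases}P(H=\infty)\,n&\text{if }d\geq5,\\ \kappa\,n/\log n&\text{if }d=4.\end{cases}
\end{equation}
To obtain a law of large numbers we cut time into blocks, as is customary for ordinary random walk (see e.g.\ \cite{LG86}).

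\begin{proposition}\label{free}
As $n\to\infty$, $R_n/e_n\to1$ in $L^2$.
\end{proposition}

\begin{proof}
Let $m=\lceil n/(\log n)^3\rceil$ and $N=\lceil n/m\rceil$. For $1\leq b\leq N$, consider the block $I_b=[(b-1)m,bm]$ and let $U_b=\#\{X_k:(b-1)m<k\leq bm\}\leq m$. Then $R_n\leq U:=U_1+\dots+U_N$, and $E[U]=Ne_m\sim e_n$ by \eqref{mean}.

The variables $E[U_b\mid\zeta]$ depend on disjoint sets of steps of $\zeta$, so $\Var(E[U\mid\zeta])\leq Nm^2$. Given $\zeta$, the variables $U_b$ and $U_{b'}$, $b<b'$, are independent unless some edge is crossed during both $I_b$ and $I_{b'}$. If this edge joins the heights $h$ and $h+1$, then the minimum of $\zeta$ is at most $h$ on both blocks, and at least $h+1$ on every block in between. Seen from whichever of the two blocks has the larger minimum, the other one is thus the nearest block on its side with a smaller or equal minimum. Hence there are at most $2N$ such pairs, and $\Var(U\mid\zeta)\leq5Nm^2$.

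Since $Nm^2\sim n^2/(\log n)^3=o(e_n^2)$, we obtain $E[R_n^2]\leq E[U^2]=(1+o(1))\,E[R_n]^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} when $d\geq4$]
Write $R^n_m=\#\{X^n_1,\dots,X^n_m\}$. Fix $\ve\in(0,1)$ and let $m=\lfloor2(1-\ve)n\rfloor$. By Proposition~\ref{free}, Lemma~\ref{compare} and \eqref{mean},
\[R^n_m/e_{2n}\longrightarrow1-\ve\qquad\text{and}\qquad R^n_{2n-m}/e_{2n}\longrightarrow\ve\qquad\text{in }L^2.\]
Moreover $0\leq\cR_{n+1}-R^n_m\leq\#\{X^n_{m+1},\dots,X^n_{2n}\}$, and the last variable has the law of $R^n_{2n-m}$ by \eqref{stat}. Thus $\limsup_n\|\cR_{n+1}/e_{2n}-1\|_2\leq2\ve$. As $\ve$ is arbitrary, \eqref{mean} gives the result, with limit $c_\theta=2P(H=\infty)$ if $d\geq5$ and $2\kappa$ if $d=4$.
\end{proof}

\subsection{Proof of the return estimate}\label{sec:estimate}

With the convention $s^\infty=0$, set
\[J=1-s^H,\qquad A=(1+r^2)\sum_{i,j\geq0}r^{i+j}p_j(S_i).\]
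If $H_k=\inf\{l\geq1:X_{k+l}=X_k\}$, the sum $\sum_{k\geq0}\ind{X_k=0}(s^k-s^{k+H_k})$ telescopes to $1$. By \eqref{stat}, its $k$-th term has mean $s^kE[\ind{X_{-k}=0}J]$. Since $J$ is $\mathcal F$-measurable, Lemma~\ref{past} gives
\begin{equation}\label{key}
E[JA]=1.
\end{equation}
This is the last passage decomposition of \cite[Section 3.2]{LGL}, made exact by geometric weights in the manner of Lawler \cite[Theorem 3.6.1]{Law} and Bai and Wan \cite{BW}. Note also that
\[a:=E[A]=F(0)=(2\pi)^{-d}\int_Q\wh F(\xi)\,\dd\xi.\]

If $d\geq5$, then $a$ is bounded by \eqref{Fhat}, so $A$ increases to an integrable variable $A_1$ as $r\uparrow1$. Dominated convergence in \eqref{key} gives $E[\ind{H=\infty}A_1]=1$, whence $P(H=\infty)>0$.

Suppose now that $d=4$. The complement of any neighborhood of $0$ contributes $O(1)$ to the integral defining $a$. By \eqref{basic} and polar coordinates for $M_\theta^{1/2}\xi$, we get as $r\uparrow1$
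\begin{equation}\label{asya}
a\sim\frac{2\cdot2\pi^2}{(2\pi)^4(\det M_\theta)^{1/2}}\int_0^1\frac{\rho^3\,\dd\rho}{(1-r+\rho^2/2)^2}
\sim\frac2\kappa\log\frac1{1-r}\sim\frac1\kappa\log\frac1{1-s}.
\end{equation}
We want to replace $A$ by $a$ in \eqref{key}. This is the role of the following lemma, whose proof comes last.

\begin{lemma}\label{variance}
Let $d=4$. For every integer $K\geq0$ and every $r\in(0,1)$,
\[E\big[(A-a)^2\,\ind{H>K}\big]\leq CK+C\,P(H>K)\log\frac1{1-r}.\]
\end{lemma}

Set $q=E[J]$ and $\delta=E[J(A-a)^2]/a$. By \eqref{key} and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
(1-qa)^2=E[J(A-a)]^2\leq qa\,\delta.
\end{equation}
For every $K$ we have $J\leq\ind{H>K}+K(1-s)$. Lemma~\ref{variance}, applied with $K$ and with $0$, and \eqref{asya} then give $\limsup_{r\uparrow1}\delta\leq C\,P(H>K)$. Letting $K\to\infty$,
\begin{equation}\label{delta}
\limsup_{r\uparrow1}\delta\leq C\,P(H=\infty).
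\end{equation}
In particular $\delta$ stays bounded as $r\uparrow1$, and so does $qa$ by \eqref{CS}. Since $a\to\infty$, it follows that $P(H=\infty)\leq q\to0$. But then \eqref{delta} says that $\delta\to0$, and \eqref{CS} shows that $qa\to1$. We have proved that
\[q\sim\kappa\Big/\log\frac1{1-s}\qquad\text{as }s\uparrow1.\]
Finally,
\[(1-s^n)\,P(H>n)\leq q\leq P(H>n)+n(1-s).\]
Taking $1-s=(\log n)/n$ in the first inequality and $1-s=n^{-1}(\log n)^{-2}$ in the second one gives $P(H>n)\sim\kappa/\log n$. This proves Proposition~\ref{return}.\hfill$\square$

\begin{proof}[Proof of Lemma~\ref{variance}]
We first show that, for all $x\in\Z^4$ and $i\geq1$,
\begin{equation}\label{gradient}
E\big[(F(x+S_i)-F(x+S_{i-1}))^2\big]\leq C/i.
\end{equation}
Fix $y\in\Z^4$ and let $g=F(\cdot+y)-F$. By \eqref{Fhat}, $|\wh g(\xi)|\leq C|y|\,|\xi|^{-3}$. Write $g=g_1+g_2$, where $\wh g_1$ is the restriction of $\wh g$ to $\{|\xi|\leq i^{-1/2}\}$. Fourier inversion and Parseval's identity give
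\[\sup|g_1|\leq C|y|\int_{|\xi|\leq i^{-1/2}}\frac{\dd\xi}{|\xi|^3}\leq\frac{C|y|}{\sqrt i},\qquad
\sum_{z}|g_2(z)|^2\leq C|y|^2\int_{|\xi|>i^{-1/2}}\frac{\dd\xi}{|\xi|^6}\leq C|y|^2\,i.\]
Since $p_{i-1}\leq Ci^{-2}$, it follows that $E[g(x+S_{i-1})^2]\leq C|y|^2/i$. Integrating in $y$ with respect to $\theta$ proves \eqref{gradient}.

Let $\mathcal G_i=\sigma(S_0,\dots,S_i)$. For fixed $r$ the variable $A$ is bounded, and
\[E[A\mid\mathcal G_i]=(1+r^2)\sum_{l<i}\sum_{j\geq0}r^{l+j}p_j(S_l)+r^iF(S_i).\]
Hence $A-a$ is the sum of the martingale differences $D_i=r^i\big(F(S_i)-E[F(S_i)\mid\mathcal G_{i-1}]\big)$, $i\geq1$. For $i>K$, the Markov property at time $K$ and \eqref{gradient} give
\[E[D_i^2\mid\mathcal G_K]\leq r^{2i}\,E\big[(F(S_i)-F(S_{i-1}))^2\mid\mathcal G_K\big]\leq\frac{Cr^{2i}}{i-K}.\]
In particular $E[D_i^2]\leq C$ for all $i$. By orthogonality,
\[E\Big[\Big(\sum_{i\leq K}D_i\Big)^2\Big]\leq CK,\qquad
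E\Big[\Big(\sum_{i>K}D_i\Big)^2\,\Big|\,\mathcal G_K\Big]\leq C\log\frac1{1-r}.\]
No edge of the spine beyond the first $K$ is crossed during $[0,K]$, so $P(H>K\mid S)$ is $\mathcal G_K$-measurable. Multiplying the second bound by this variable and taking expectations gives
\[E\Big[\Big(\sum_{i>K}D_i\Big)^2\,\ind{H>K}\Big]\leq C\,P(H>K)\log\frac1{1-r}.\]
Together with the first bound, this proves the lemma.
\end{proof}

\section{Low dimensions}\label{sec:low}

In this section $d\leq3$ and $\theta$ has a finite fourth moment.

\subsection{The Brownian snake}

Let $\mathbf e$ be a normalized Brownian excursion. Given $\mathbf e$, let $(W_t)_{0\leq t\leq1}$ be the continuous centered Gaussian process in $\R^d$ whose coordinates are independent with covariance $\min_{[t,t']}\mathbf e$. This is the head of the Brownian snake driven by $\mathbf e$. Its occupation measure is $\mathcal I$, and $\supp\mathcal I=W([0,1])$. The excursion measure $\N_x$ is obtained by integrating the law of $(x+\gamma^{1/4}W_{t/\gamma})_{0\leq t\leq\gamma}$ against $(8\pi\gamma^3)^{-1/2}\dd\gamma$ on $(0,\infty)$. The family $(\N_x)$ is covariant under isometries, and dilating space by $\rho$ and time by $\rho^4$ maps $\N_x$ to $\rho^2\N_{\rho x}$. We use three standard facts.

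\begin{enumerate}
\item[(a)] \emph{Invariance principle} \cite[Theorem 2]{JM}. The processes $((2n)^{-1/4}X^n_{\lceil2nt\rceil})_{0\leq t\leq1}$ converge in distribution to $M_\theta^{1/2}W$, for the uniform norm. (The case $d=1$ gives tightness of each coordinate. The finite-dimensional marginals come from the convergence of the Dyck path to $\mathbf e$ and the central limit theorem.)
\item[(b)] Under $\N_x$, the paths that leave a given ball centered at $x$ have finite measure \cite[Proposition V.9]{LG99}.
\item[(c)] \emph{Special Markov property} \cite{LG95}. Let $D$ be an open ball centered at $x$. Under $\N_x$, the path stays in $\overline D$ except during certain disjoint time intervals, on which it performs its ``excursions outside $D$''. There is a finite random measure $\mathcal X^D$ on $\partial D$, the exit measure, conditionally on which these excursions form a Poisson point measure with intensity $\int\mathcal X^D(\dd z)\,\N_z$. (If the path stays in $D$, there is no excursion and $\mathcal X^D=0$.)
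\end{enumerate}

\subsection{Convergence of the range}

We need two lemmas. For $d=1$, bounds like the first one were used to study the density of ISE in \cite{BMJ,DJ}.

\begin{lemma}\label{fourier}
For all $n\geq1$ and $\xi\in Q$, we have $E\big[\,|\sum_{k=1}^{2n}e^{\ii\xi\cdot X^n_k}|^2\big]\leq Cn\,|\xi|^{-4}$.
\end{lemma}

\begin{proof}
Cut the sum into two halves. By \eqref{stat} and Lemma~\ref{compare} with $m=n$, it suffices to prove the same bound for $\sum_{j=1}^ne^{\ii\xi\cdot X_j}$. Let $s=1-\frac1{2n}$ and $T_j=\sum_{k\geq0}s^ke^{\ii\xi\cdot X_{j+k}}$. By \eqref{stat} and \eqref{Fhat},
\[E[|T_j|^2]=\frac1{1-s^2}\sum_{k\in\Z}s^{|k|}E[e^{\ii\xi\cdot X_k}]=\frac{2\wh F(\xi)-1}{1-s^2}\leq Cn\,|\xi|^{-4}.\]
Since $e^{\ii\xi\cdot X_j}=T_j-sT_{j+1}$, our sum equals $T_1-T_{n+1}+(1-s)(T_2+\dots+T_{n+1})$. Its $L^2$ norm is therefore at most $3\|T_1\|_2$.
\end{proof}

The second lemma is a weak form of \cite[Proposition 2]{LGL2}. The use of scaling and of (c) is taken from there, with a monotonicity argument in place of a partial differential equation.

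\begin{lemma}\label{positive}
If $\mathcal I$ is a.s.\ absolutely continuous, then a.s.\ its density is positive almost everywhere on its support.
\end{lemma}

\begin{proof}
Under $\N_x$, let $\mathcal Z$ be the occupation measure of the path and set
\[\ell(y)=\limsup_{\rho\to0}\frac{\mathcal Z(B(y,\rho))}{\lambda_d(B(y,\rho))}.\]
The events $\Lambda_1=\{\ell(0)>0\}\subset\Lambda_2=\{0\in\supp\mathcal Z\}$ are invariant under dilations and linear isometries. Hence $\N_x(\Lambda_i)=c_i|x|^{-2}$ for $x\neq0$, where $c_1\leq c_2<\infty$ by (b). By assumption and Lebesgue's differentiation theorem, $\ell$ is $\N_0$-a.e.\ a density of the nonzero measure $\mathcal Z$. Since $\N_0(\ell(y)>0)=c_1|y|^{-2}$, this forces $c_1>0$.

Take $|x|=1$ and $D=B(x,1/2)$. By uniform continuity of the path, only finitely many excursions outside $D$ reach $B(0,1/4)$. Thus $\Lambda_i$ holds if and only if it holds for one of these excursions, and (c) gives
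\[c_i=\N_x\big(1-e^{-c_i\Xi}\big),\qquad\text{where }\ \Xi=\int|z|^{-2}\,\mathcal X^D(\dd z).\]
The function $c\mapsto(1-e^{-c\Xi})/c$ is strictly decreasing when $\Xi>0$, and its integral under $\N_x$ equals $1$ at both $c_1$ and $c_2$. Hence $c_1=c_2$. This means that $\N_0(y\in\supp\mathcal Z,\ \ell(y)=0)=0$ for every $y\neq0$. Fubini's theorem and scaling complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} when $d\leq3$]
Let $\ve_n=(2n)^{-1/4}$. By Skorokhod's theorem, we may assume that the convergence in (a) is almost sure. Let $\nu$ be the occupation measure of $M_\theta^{1/2}W$ and let $\Gamma=M_\theta^{1/2}W([0,1])$ be its support. Set
\[f_n(x)=\frac{\ve_n^{-d}}{2n}\sum_{k=1}^{2n}\ind{X^n_k=\lfloor x/\ve_n\rfloor},\qquad
\psi_n(\xi)=\frac1{2n}\sum_{k=1}^{2n}e^{\ii\ve_n\xi\cdot X^n_k},\]
where the integer part is taken in each coordinate. Almost surely, $f_n(x)\,\dd x\to\nu$ weakly and $\psi_n\to\wh\nu$ pointwise. We have
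\[\lambda_d(f_n>0)=(2n)^{-d/4}\,\cR_{n+1},\qquad\lambda_d(\Gamma)=(\det M_\theta)^{1/2}\lambda_d(\supp\mathcal I),\]
so it suffices to show that $\lambda_d(f_n>0)\to\lambda_d(\Gamma)$ in probability. The set $\{f_n>0\}$ is eventually contained in any neighborhood of the compact set $\Gamma$, whence $\limsup_n\lambda_d(f_n>0)\leq\lambda_d(\Gamma)$ a.s.

For the lower bound, Lemma~\ref{fourier} gives $E[|\psi_n(\xi)|^2]\leq\min(1,C|\xi|^{-4})$ on $Q/\ve_n$. This function is integrable on $\R^d$. By Parseval's identity and dominated convergence,
\[E\int f_n^2=(2\pi)^{-d}\,E\int_{Q/\ve_n}|\psi_n|^2\ \longrightarrow\ (2\pi)^{-d}\,E\int_{\R^d}|\wh\nu|^2<\infty.\]
Thus $\nu$ has a.s.\ a density $f$, and $\|f_n\|\to\|f\|$ in the Hilbert space $L^2(P\otimes\lambda_d)$. Testing against products of a bounded random variable and a continuous function with compact support shows that $f_n\to f$ weakly in this space. The convergence is therefore strong, and every subsequence has a further subsequence along which $f_n\to f$ almost everywhere. Along the latter, Fatou's lemma and Lemma~\ref{positive} give
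\[\liminf\lambda_d(f_n>0)\geq\lambda_d(f>0)=\lambda_d(\Gamma)\qquad\text{a.s.}\]
The proof of Theorem~\ref{main} is complete.
\end{proof}

\section{Linear growth for Galton--Watson trees}\label{sec:GW}

Let $\mu\neq\delta_1$ be an offspring distribution with mean one. Assume that $\mu$ has finite variance, in which case we set $\alpha=2$, or is attracted to a stable law of index $\alpha\in(1,2)$. Let $\theta$ be any distribution whose support generates $\Z^d$. We now write $\cR_n$ for the range of the walk indexed by a $\mu$-Galton--Watson tree conditioned to have $n$ vertices, for those $n$ for which this makes sense.

\begin{proposition}\label{GW}
The sequence $\cR_n/n$ converges in probability to a constant $c$. If $\theta$ is centered and $d>2\alpha/(\alpha-1)$, then $c>0$.
\end{proposition}

This is Theorem 7 and Proposition 5(ii) of \cite{LGL}, where positivity is stated under a moment assumption of order $d-1$. We follow \cite{LGL} in using Kingman's theorem and a first moment bound. Coding the infinite tree by an i.i.d.\ sequence makes its invariance evident, and reduces the conditioning to the cycle lemma.

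\begin{proof}
Let $(k_i,Y_i)_{i\in\Z}$ be i.i.d.\ with law $\mu\otimes\theta$. Define the \L ukasiewicz path by $L_0=0$ and $L_{i+1}-L_i=k_i-1$, and let $\pi(i)=\max\{j<i:L_j\leq L_i\}$ be the parent of $i$. Since $L$ oscillates, this defines a tree on $\Z$, listed in depth-first order, in which $i$ has $k_i$ children. Define positions by $Z_0=0$ and $Z_i-Z_{\pi(i)}=Y_i$, and let $R_m=\#\{Z_0,\dots,Z_{m-1}\}$. The increments of $Z$ are a shift-covariant function of an i.i.d.\ sequence. Kingman's subadditive ergodic theorem and the last visit count in \eqref{mean} give
\[R_m/m\longrightarrow c:=P(Z_i\neq0\text{ for all }i\geq1)\qquad\text{a.s.}\]

Condition on $L_n=-1$, and let $t$ be the first time at which $L$ attains its minimum over $[0,n]$. By the cycle lemma \cite[Sections 6.1 and 6.2]{Pit}, the pairs $(k_i,Y_i)$ read in the order $t,\dots,n-1,0,\dots,t-1$ code the conditioned tree with its displacements, and $t$ is uniform on $\{1,\dots,n\}$ and independent of this shifted sequence. The first $n-t$ vertices of that tree have positions $Z_i-Z_t$, $t\leq i<n$. Fix $\ve\in(0,1/2)$ and let $m=\lceil(1-\ve)n\rceil$. If $t\leq\ve n$, then $|\cR_n-R_m|\leq2\ve n$. Since $R_m$ depends only on $(k_i,Y_i)_{i<m}$,
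\begin{align*}
\frac{\lfloor\ve n\rfloor}{n}\,P(|\cR_n-cn|>4\ve n)&\leq P\big(|R_m-cm|>\ve n\bigm|L_n=-1\big)\\
&\leq\frac{\sup_xP(L_{n-m}=x)}{P(L_n=-1)}\,P(|R_m-cm|>\ve n).
\end{align*}
By Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL}, both $\sup_xP(L_n=x)$ and, for the values of $n$ considered, $P(L_n=-1)$ are of order $1/B_n$ for a regularly varying sequence $B_n$. The last ratio is thus bounded, and the first assertion follows.

For the second one, let $N_j=L_{\pi^{j-1}(0)}-L_{\pi^j(0)}$ be the number of younger siblings of $\pi^{j-1}(0)$, $j\geq1$. This is a ladder height, with law $P(N_j=l)=\mu([l+1,\infty))$ (see \cite[Lemma 1.9]{LG05}), so it has finite moments of all orders smaller than $\alpha-1$. Call $\mathcal B_j$ the union of the $N_j$ Galton--Watson trees rooted at these siblings. Every vertex $i\geq1$ is one of the finitely many descendants of $0$, or lies in one of the finite sets $\mathcal B_j$.

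The last bound in \eqref{basic} still holds, because a centered $\theta$ whose support generates $\Z^d$ is not carried by an affine hyperplane. Each generation of a critical tree has mean size one. Hence, given $N_j$, the mean number of vertices of $\mathcal B_j$ located at the origin is
\[N_j\sum_{l\geq1}\sum_xp_j(x)p_l(x)\leq CN_j\sum_{l\geq1}\max(j,l)^{-d/2}\leq CN_j\,j^{1-d/2}.\]
The mean number of $j$ for which $\mathcal B_j$ visits the origin is therefore at most
\[E\sum_{j\geq1}\min\big(1,CN_1\,j^{1-d/2}\big)\leq C\,E\big[N_1^{2/(d-2)}\big],\]
which is finite since $2/(d-2)<\alpha-1$. So there is a.s.\ a last $i\geq0$ with $Z_i=0$. By stationarity, each $i$ is this last time with probability at most $c$, and thus $c>0$.
\end{proof}

\end{document}
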